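\documentclass[11pt]{amsart}
\usepackage{amssymb}

\renewcommand\O{\mathcal O}
\newcommand\X{\mathcal X}
\newcommand\J{\mathcal J}
\newcommand\E{\mathcal E}
\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\V{\mathbb V}
\newcommand\Gr{\operatorname{Gr}}
\newcommand\IC{\operatorname{IC}}
\newcommand\IH{\mathit{IH}}
\newcommand\ddb{\partial\bar\partial}
\newcommand\Hl[1]{H^{#1}_{\mathrm{lim}}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{quest}{Question}
\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{}{.5em}{\thmnote{#3}}
{\theoremstyle{citing}\newtheorem*{custom}{}}
{\theoremstyle{definition}\newtheorem*{rmk}{Remark}\newtheorem*{rmks}{Remarks}}

\title{The Clemens-Friedman construction in dimension four}
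\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X_t$ be a smoothing of a Moishezon $n$-fold with rational singularities, such as a contraction of a projective Calabi-Yau manifold. For $n=3$ Clemens and Friedman obtained 2-connected complex manifolds in this way, and these satisfy the $\ddb$-lemma.

We show that their manifolds have no analogue for $n=4$: the smoothing is never 3-connected, and if it satisfies the $\ddb$-lemma then $b_2(X_t)>0$. The obstruction comes from the signature and a Hodge-Riemann relation, which we prove in every dimension. This relation also gives the $\ddb$-lemma for all such smoothings when $n=3$. For $n=4$ we construct a Calabi-Yau smoothing with $b_3$ odd.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $X$ is a compact connected Moishezon space of dimension $n\ge3$ with rational singularities. A \emph{smoothing} is a proper flat map $f\colon\X\to\Delta$ to a disc, with central fibre $X$ and smooth fibres $X_t$ for $t\ne0$. All statements about $X_t$ are for sufficiently small $t\neq0$. The examples to keep in mind are the bimeromorphic contractions $Y\to X$ of a projective Calabi-Yau manifold $Y$. We do not ask $X$ to be projective, so $X_t$ can be very far from K\"ahler.

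\subsection*{Threefolds}
Take disjoint rational curves $C_i$ with normal bundle $\O(-1)^{\oplus2}$ in a Calabi-Yau threefold $Y$. They contract to ordinary double points, and in a smoothing $X_t$ the group $H_2(Y)$ is replaced by its quotient by the classes $[C_i]$. With enough curves nothing is left. This construction is due to Clemens and Friedman.

\begin{thm}\label{CF}\cite{Fr1,Fr2,LT}
There are smoothings $X_t$ of contractions of projective Calabi-Yau threefolds which are 2-connected. They include complex structures on the connected sum of $g$ copies of $S^3\times S^3$ for every $g\ge2$.
\end{thm}

Reid \cite{Re} suggested that these manifolds might link all Calabi-Yau threefolds together. Although they have $b_2=0$, they retain a good Hodge theory.

\begin{thm}\label{FL}\cite{Fr3,Li}
The threefolds $X_t$ of Theorem \ref{CF} satisfy the $\ddb$-lemma, and the cup product polarises the Hodge structure on $H^3(X_t)$.
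\end{thm}

\subsection*{Fourfolds}
Non-K\"ahler Calabi-Yau manifolds of higher dimension were found by Lee \cite{Le} and Sano \cite{San}, who smoothed normal crossing varieties instead. Sano's examples have arbitrarily large $b_2$, and he left open whether the construction of Clemens and Friedman extends beyond dimension three \cite[Section 1.1]{San}.

Locally there is no difficulty. The curves $C_i$ are replaced by disjoint ruled surfaces $E_i\to Z_i$ in a Calabi-Yau fourfold $Y$, whose normal bundles restrict to $\O(-1)^{\oplus2}$ on the rulings. They contract to curves $Z_i$ of double points, which can be smoothed using holomorphic 1-forms on the $Z_i$; see \cite{IJMMP}. To kill $H_2$ we need the rulings to span $H_2(Y,\Q)$.

What is new in dimension four is that the $E_i$ are middle dimensional, so they are subject to a \emph{quadratic} constraint. The normal bundle of $E_i$ is a twist of a bundle on $Z_i$ and has determinant $K_{E_i}$. If $Z_i$ has genus $g_i$ this gives
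\[
E_i^2=\tfrac14K_{E_i}^2=2-2g_i.
\]
The intersection form on $H^{2,2}(Y)$ has just $h^{1,1}(Y)-1$ negative directions. So there are at most $h^{1,1}(Y)-1$ disjoint such surfaces with $g_i\ge2$, and this is always too few.

One might hope to do better with surfaces which meet each other, with exceptional divisors, or with worse singularities. Our main result is that none of these helps.

\begin{custom}[Theorem \ref{main}.]
Let $X_t$ be a smoothing of a Moishezon fourfold with rational singularities. If $b_2(X_t)=0$ then $h^{2,1}(X_t)>h^{1,2}(X_t)$. In particular
\begin{itemize}
\item $X_t$ is not 3-connected, even rationally, and
\item if $X_t$ satisfies the $\ddb$-lemma then $b_2(X_t)>0$.
\end{itemize}
\end{custom}

So in dimension four, contracting and smoothing produces neither highly connected manifolds nor $\ddb$-manifolds with $b_2=0$.

\subsection*{Hodge-Riemann relations}
For general singularities there are no surfaces $E_i$ to count, so we look for the negative directions on $X_t$ itself. Consider the Hermitian form
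\begin{equation}\label{h}
h(u,v)=i^{n^2}\int_{X_t}u\wedge\bar v
\end{equation}
on $H^n(X_t,\C)$. It is always positive on the space $F^n$ of holomorphic $n$-forms. On the next step of the Hodge filtration one would normally need a K\"ahler class to determine its sign.

\begin{custom}[Theorem \ref{HR}.]
Let $X_t$ be a smoothing of a Moishezon $n$-fold $X$ with rational singularities. Then $h$ is nondegenerate on $F^{n-1}H^n(X_t)$. If $H^{n-2}(\O_X)=0$ then $h$ is negative definite on the orthogonal complement of $F^n$ in $F^{n-1}$.
\end{custom}

The reason is as follows. The limit of $H^n(X_t)$ is built from the intersection cohomology of $X$ and from pieces supported on its singular strata. Each piece is polarised by a power of the logarithm of monodromy, and each stratum has a projective model, but the ample classes on these models are unrelated. Rationality of the singularities means that the singular strata contribute nothing to $F^n$. What they contribute to $F^{n-1}$ is then at the top of their own Hodge filtrations, so it is primitive for \emph{every} ample class. This is why no global choice is needed.

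For $n=4$ we get $2h^{3,1}$ negative directions in $H^4(X_t)$. If $b_2=0$ and the Hodge numbers are symmetric, the signature theorem allows only $2h^{3,1}-1$.

For $n=3$ the same result extends Theorem \ref{FL} from double points to arbitrary rational singularities.

\begin{custom}[Theorem \ref{three}.]
Every smoothing $X_t$ of a Moishezon threefold $X$ with rational singularities satisfies the $\ddb$-lemma. If $H^1(\O_X)=0$ then the cup product polarises $H^3(X_t)$.
\end{custom}

This too is special to dimension three. In Section \ref{example} we contract ruled surfaces over elliptic curves in a projective Calabi-Yau fourfold, and find a smoothing with $h^{2,1}=h^{1,2}+1$.

\begin{rmks}
The closest earlier work, besides \cite{Fr3,Li}, is that of Chen \cite{Ch}. He asks when smoothings satisfy the $\ddb$-lemma and what their Hodge index is. He gives answers for semistable degenerations with the local invariant cycle property, and applies them to ordinary double points in all dimensions and to the examples of \cite{San}. He also records related results of T.-J.~Lee and Sano. We cannot assume the local invariant cycle property, since it fails in Section \ref{example}.

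Our proof uses Saito's Hodge modules \cite{Sa1,Sa2}, and the description of the nearby cycles of a rational singularity by Kerr, Laza and Saito \cite{KLS}. The passage from the limit to nearby fibres is an asymptotic calculation of the kind made in \cite{Li,Ch}. The use of the signature is modelled on Kodaira's argument for non-K\"ahler surfaces \cite{Ko}.
\end{rmks}

\subsection*{What remains open}
We do not know if there is a smoothing of a fourfold with $b_2=0$ and $h^{2,1}>h^{1,2}$. Nor do we get a bound on $b_2$ for $n\ge5$. In odd dimensions the signature vanishes, and in even dimensions $n\ge6$ it involves Hodge summands which Theorem \ref{HR} does not control.

\section{Set up}\label{setup}
Fix a smoothing $f\colon\X\to\Delta$. A base change $t\mapsto t^m$ does not alter the fibres, so we may assume that monodromy acts unipotently on the nearby cycles. We write $N$ for its logarithm. Let
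\[
M={}^p\psi_f\IC_\X
\]
be the mixed Hodge module of nearby cycles on $X$. Then
\[
\Hl j:=H^{j-n}(X,M)
\]
is isomorphic to $H^j(X_t)$ as a vector space.

The weight filtration $W$ of $M$ is the monodromy filtration of $N$, centred at $n$. So there is a Lefschetz decomposition
\begin{equation}\label{lef}
\Gr^W_{n+r}M\ \cong\bigoplus_{k\ge\max(0,-r)}P_{r+2k}(k),
\end{equation}
where the primitive part $P_r$ is pure of weight $n+r$. Poincar\'e duality on the fibres gives a pairing $S$ on $M$, for which $W$ is self-dual, and $S(\,\cdot\,,N^r\cdot\,)$ induces a polarisation of $P_r$ \cite[Sections 5.1--5.3]{Sa1}. These facts are local on $X$ and need no K\"ahler hypothesis.

Each $P_r$ is an orthogonal direct sum of Hodge modules with strict support. Since $f$ is a submersion along the smooth locus of $X$, the only summand whose support is all of $X$ is $\IC_X\subseteq P_0$. We call the others the \emph{singular summands}.

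Let $P$ be a pure Hodge module with strict support $Z$ of dimension $d$, given generically by a variation of Hodge structure $\V$. Set
\[
p(P)=d+\max\{a\colon F^a\V\ne0\}.
\]
In the usual indexing for right $\mathcal D$-modules, the first nonzero step of the Hodge filtration of $P$ is $F_{-p(P)}P$ \cite{Sa3}. For instance $p(\IC_X)=n$, and $F_{-n}\IC_X$ is the pushforward of the canonical bundle of a resolution. This is $\omega_X$, since the singularities are rational.

\begin{lem}\label{level}
Every singular summand $P\subseteq P_r$ has $p(P)\le n-1$, and its support has dimension $d\le n-2-r$.
\end{lem}

\begin{proof}
We have $F_{-n-1}M=0$. By \cite[Theorem 2]{KLS}, if the zero fibre of a holomorphic function is reduced with rational singularities then $F_{-n}$ of its nearby cycles is the dualising sheaf of that fibre. Thus $F_{-n}M\cong\omega_X$.

The functor $F_{-n}$ is exact, so $W$ induces a filtration of $\omega_X$ with graded pieces $F_{-n}\Gr^W_kM$. By \eqref{lef} these are torsion sheaves, apart from one summand $F_{-n}\IC_X$ for $k=n$. As $\omega_X$ is torsion free we get $F_{-n}W_{n-1}M=0$, and then
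\[
F_{-n}W_nM=F_{-n}\IC_X\cong\omega_X.
\]
Since $X$ is normal and compact, any nonzero map $\omega_X\to\omega_X$ is an isomorphism. So this subsheaf is all of $F_{-n}M$, and $F_{-n}P=0$ for every singular summand.

It follows that the Hodge types $(a,b)$ of the corresponding variation satisfy $a,b\le n-1-d$. Its weight is $n+r-d$, so $n+r-d\le2(n-1-d)$.
\end{proof}

Subspaces of $X$ are Moishezon, so the next Lemma applies to all of our summands.

\begin{lem}\label{model}
Let $P$ be a polarised Hodge module of weight $w$ whose strict support $Z$ is compact and Moishezon, and put $p=p(P)$. Then the Hodge filtration on $R\Gamma(Z,P)$ is strict and $H^j(Z,P)$ is pure of weight $w+j$, with
\begin{equation}\label{bounds}
F^{p+1}H^j(Z,P)=0\ \text{ for all }j,\qquad
F^{p+j+1}H^j(Z,P)=0\ \text{ for }j\le0.
\end{equation}
There is a polarised Hodge module $P'$ of weight $w$ on a projective manifold $Z'$, and an embedding of Hodge structures $H^0(Z,P)\subseteq H^0(Z',P')$ preserving the pairings, which takes $F^pH^0(Z,P)$ to primitive classes.
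\end{lem}

\begin{proof}
By Moishezon's theorem there is a bimeromorphic morphism $\nu\colon Z'\to Z$ from a projective manifold. The generic variation of $P$ extends to a polarised Hodge module $P'$ with strict support $Z'$ \cite[Theorem 3.21]{Sa2}, and $p(P')=p$.

We use Saito's theorem on projective direct images \cite[Th\'eor\`eme 5.3.1]{Sa1}. It says that they are strict, that their cohomology modules are pure and satisfy hard Lefschetz, and that the induced pairings polarise the primitive parts. The resulting decomposition theorem for $\nu$ makes $P$ a direct summand of $\nu_*P'$. The pairing which $P$ inherits agrees generically with its polarisation, and so agrees with it everywhere, because $P$ has strict support. Therefore $R\Gamma(Z,P)$ is a direct summand of $R\Gamma(Z',P')$, compatibly with the pairings. Applying the theorem to the map from $Z'$ to a point gives strictness and purity.

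The step $F^{p+1}$ of the de Rham complex of $P'$ is zero, which gives the first vanishing in \eqref{bounds}, for $P'$ as well as for $P$. Let $L$ be an ample class on $Z'$. For $j\le0$ the map $L^{-j}$ embeds $F^{p+j+1}H^j(Z',P')$ in $F^{p+1}H^{-j}(Z',P')=0$, which gives the second. Finally $L$ maps $F^pH^0(Z',P')$ to $F^{p+1}H^2(Z',P')=0$.
\end{proof}

Thus $R\Gamma(X,M)$ is a mixed Hodge complex. By \cite[8.1.9]{De} its Hodge filtration is strict, each $\Hl j$ is a mixed Hodge structure, and the weight spectral sequence degenerates at $E_2$. Explicitly, $\Gr^W_{k+j}\Hl{n+j}$ is the cohomology in the middle of the complex of pure Hodge structures
\begin{equation}\label{E1}
H^{j-1}(X,\Gr^W_{k+1}M)\to H^j(X,\Gr^W_kM)\to H^{j+1}(X,\Gr^W_{k-1}M).
\end{equation}
The operator $N$ has type $(-1,-1)$. We do \emph{not} claim that $W$ is the monodromy filtration of $N$ on cohomology.

\begin{prop}\label{limit}
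The Hodge to de Rham spectral sequence of $X_t$ degenerates at $E_1$, and $h^{p,q}(X_t)=\dim\Gr_F^p\Hl{p+q}$. Write $t=e^{2\pi iz}$ and identify $H^j(X_t)$ with $\Hl j$ by parallel transport. Then
\begin{equation}\label{orbit}
F^pH^j(X_t)=e^{zN}F^p(t),
\end{equation}
where the subspace $F^p(t)$ is holomorphic at $t=0$ and $F^p(0)=F^p\Hl j$.
\end{prop}

\begin{proof}
This is standard; see \cite{St} for semistable families and \cite[Proposition 1]{KLS} for projective $X$. We indicate why it applies here. Choose a projective resolution $\mathcal Y\to\X$ which is an isomorphism away from $X$. The nearby cycles of $\mathcal Y$ push forward to $M$, and the components of its central fibre are Moishezon. By Lemma \ref{model} and the argument just given, the Hodge filtrations on $R\Gamma$ of the nearby and vanishing cycles of $\mathcal Y$ are strict.

This is the hypothesis of \cite[Proposition 3.3.17]{Sa1}, which requires only properness. Its conclusion is that near $0\in\Delta$ the filtered direct image of $\omega_{\mathcal Y}$ is strict, that its cohomology modules are quasi-unipotent and regular along $t=0$ as filtered modules, and that their formation commutes with filtered nearby cycles. On a small punctured disc the first statement gives the degeneration. The others say that the Hodge bundles extend to subbundles of Deligne's canonical extension, with fibres $F^p\Hl j$ at the origin. This is \eqref{orbit}.
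\end{proof}

We fix the sign of $N$ by \eqref{orbit}.

\section{From monodromy to positivity}\label{positivity}
Up to a universal sign, the cup product on $\Hl n$ is induced by $S$. So it pairs $W_a$ and $W_b$ to zero when $a+b<2n$. By \eqref{orbit} it pairs $F^a$ and $F^b$ to zero when $a+b>n$. It is therefore a perfect pairing of mixed Hodge structures.

The real operator $N$ is skew for the cup product, so $iN$ is self-adjoint for the form $h$ of \eqref{h}. For each $r\ge0$ we get a Hermitian form
\[
h_r(u,v)=h\big((iN)^ru,v\big)\quad\text{on }\ \Gr^W_{n+r}\Hl n,
\]
for which different Hodge types are orthogonal. Let $I^{p,q}$ denote the summands of Deligne's splitting of $\Hl n$. We identify $I^{p,q}$ with the $(p,q)$ part of $\Gr^W_{p+q}\Hl n$.

\begin{prop}\label{signs}
We have
\begin{equation}\label{split}
F^n\Hl n=I^{n,0},\qquad F^{n-1}\Hl n=I^{n,0}\oplus\bigoplus_{r\ge0}I^{n-1,r+1}.
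\end{equation}
Moreover
\begin{itemize}
\item $h_0$ is positive definite on $I^{n,0}$,
\item $h_r$ is negative definite on $I^{n-1,r+1}$ for $r\ge1$,
\item $h_0$ is nondegenerate on $I^{n-1,1}$, and is negative definite there if $H^{n-2}(\O_X)=0$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{lef} and \eqref{E1}, $\Gr^W_{n+r}\Hl n$ is a subquotient of
\begin{equation}\label{sum}
\bigoplus_{k\ge\max(0,-r)}H^0(X,P_{r+2k})(k).
\end{equation}
If $k\ge1$ then $r+2k\ge1$, so $P_{r+2k}$ consists of singular summands. By Lemmas \ref{level} and \ref{model} its cohomology has $F^n=0$, and after the Tate twist it has $F^{n-1}=0$. So $F^{n-1}$ of \eqref{sum} vanishes for $r<0$ and lies in $H^0(X,P_r)$ for $r\ge0$. Similarly $F^n$ comes only from $\IC_X\subseteq P_0$. This proves \eqref{split}.

A nonzero class in $I^{n,0}$ or $I^{n-1,r+1}$ is thus represented in \eqref{E1} by a nonzero cycle of the same type in $H^0(X,P_0)$ or $H^0(X,P_r)$. The restriction of $S$ to $W_{n+r}M\otimes W_{n-r}M$ factors through $\Gr^W_{n+r}M\otimes\Gr^W_{n-r}M$. Hence $h_r$ can be computed on this cycle, using the polarisation of $P_r$. The summands of $P_r$ are orthogonal, so we may treat each summand $P$ separately and work in the space $H^0(Z',P')$ of Lemma \ref{model}.

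Here the Hodge-Riemann relations hold \cite[Th\'eor\`eme 5.3.1]{Sa1}. They say that
\begin{equation}\label{HRsign}
\varepsilon\,(-1)^{n-p}\,h_r(u,u)>0
\end{equation}
for every nonzero primitive class $u$ of type $(p,n+r-p)$. The sign $\varepsilon$ collects the conventions for $S$, $N$ and polarisations. It depends only on $n$ and $r$, and is the same for every degeneration. To find it, take the product of $r$ Tate curves and $n-r$ constant elliptic curves. The limit $u$ of its holomorphic volume forms is primitive of type $(n,r)$, and their squared $L^2$ norms are asymptotic to $(2\operatorname{Im}z)^rh_r(u,u)/r!$. So $\varepsilon=1$.

If $P$ is singular then $p(P)\le n-1$, and all of $F^{n-1}H^0(Z,P)$ is primitive by Lemma \ref{model}. So $h_r$ is negative definite on it, by \eqref{HRsign}. This deals with $r\ge1$.

If $P=\IC_X$ then $Z'$ is a resolution $X'$ of $X$ and $H^0(Z',P')=H^n(X')$. Classes of type $(n,0)$ are primitive, so they are positive. An ample class maps $H^{n-1,1}(X')$ to
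\[
H^{n,2}(X')\cong H^{n-2}(\O_{X'})^*\cong H^{n-2}(\O_X)^*.
\]
If this group vanishes then every class of type $(n-1,1)$ is primitive, and hence negative. In any case $h_0$ is nondegenerate on each Hodge summand of $\Gr^W_n\Hl n$, because the cup product is a perfect pairing of mixed Hodge structures.
\end{proof}

\begin{thm}\label{HR}
Let $X_t$ be a smoothing of a Moishezon $n$-fold $X$ with rational singularities. Then $h$ is nondegenerate on $F^{n-1}H^n(X_t)$. If $H^{n-2}(\O_X)=0$ then $h$ is negative definite on the orthogonal complement of $F^n$ in $F^{n-1}$.
\end{thm}

\begin{proof}
By Lemma \ref{gram} in the Appendix, there are bases of $F^{n-1}H^n(X_t)$ in which the matrix of $h$ converges as $t\to0$. The limit is block diagonal, and its blocks are positive multiples of the forms in Proposition \ref{signs}. It is nondegenerate, so for small $t$ the form $h$ is nondegenerate with the same signature.

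If $H^{n-2}(\O_X)=0$, the number of positive eigenvalues is $\dim I^{n,0}=h^{n,0}(X_t)$. The subspace $F^nH^n(X_t)$ accounts for all of them.
\end{proof}

\subsection{Dimension three}
A compact complex manifold satisfies the $\ddb$-lemma if and only if its Hodge to de Rham spectral sequence degenerates at $E_1$ and the Hodge filtration makes each $H^j$ a pure Hodge structure of weight $j$ \cite[5.21]{DGMS}.

\begin{thm}\label{three}
Every smoothing $X_t$ of a Moishezon threefold $X$ with rational singularities satisfies the $\ddb$-lemma. If $H^1(\O_X)=0$ then the cup product polarises $H^3(X_t)$.
\end{thm}

\begin{proof}
The spectral sequence degenerates by Proposition \ref{limit}. By Lemma \ref{level} the modules $\Gr^W_kM$ with $k\ne3$ are supported at points, so they have cohomology only in degree zero. Thus for $j\ne3$ the group $\Hl j$ is pure of weight $j$, and $N$ vanishes on it. Purity is an open condition, so \eqref{orbit} shows that $H^j(X_t)$ is pure too.

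On $H^3(X_t)$ the annihilator of $F^p$ under the cup product contains $F^{4-p}$, and the two have the same dimension by Serre duality. So the $h$-orthogonal of $F^p$ is $\overline{F^{4-p}}$. Since $h$ is nondegenerate on $F^3$ and $F^2$, we get $H^3=F^p\oplus\overline{F^{4-p}}$ for $p=3,2$. The case $p=1$ follows by conjugation. The signs required for a polarisation are those of Theorem \ref{HR}.
\end{proof}

\section{Dimension four}\label{four}
We need to know that the Hodge numbers on the boundary of the Hodge diamond are symmetric. For projective $X$ this is part of \cite[Theorem 1]{KLS}.

\begin{lem}\label{edge}
For $0\le j\le n$ we have $h^{j,0}(X_t)=h^{0,j}(X_t)=h^j(\O_X)$.
\end{lem}

\begin{proof}
Only $\IC_X$ contributes to $F^n$ of the terms in \eqref{E1}. Therefore
\[
F^n\Hl{2n-j}\cong F^n\IH^{2n-j}(X)\cong H^{n-j}(X,\omega_X).
\]
By Proposition \ref{limit} and Serre duality, the first group has dimension $h^{0,j}(X_t)$ and the last has dimension $h^j(\O_X)$.

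Next we apply $F^j$ to \eqref{E1}. By Lemma \ref{level} and \eqref{bounds}, a singular summand $P$ has $F^jH^i(X,P)=0$ for $i\le j-n$, as do its twists in \eqref{lef}. The summands of $\Gr^W_{n-1}M$ are twisted at least once, so they have $p\le n-2$. Hence $F^jH^{j-n+1}(X,\Gr^W_{n-1}M)=0$ as well. So $\IH^j(X)$ is the only term which contributes to $F^j\Hl j$, and the differentials into and out of it vanish on $F^j$. We find that $h^{j,0}(X_t)$ is the dimension of the $(j,0)$ part of $\IH^j(X)$. By conjugation and Poincar\'e duality this is also the dimension of $F^n\IH^{2n-j}(X)$.
\end{proof}

From now on $n=4$, and unlabelled Betti and Hodge numbers are those of $X_t$.

\begin{prop}\label{index}
If $H^2(\O_X)=0$ then $b_2+h^{2,1}-h^{1,2}\ge1$.
\end{prop}

\begin{proof}
The signature of any compact complex fourfold is
\[
\sigma=\sum_p\chi(\Omega^p)=\sum_{p,q}(-1)^qh^{p,q}.
\]
This follows from the signature theorem and Riemann-Roch, which holds without a K\"ahler metric \cite{AS}. By Serre duality the terms with $p+q>4$ repeat those with $p+q<4$. By Lemma \ref{edge} we have $h^{1,0}=h^{0,1}$, $h^{3,0}=h^{0,3}$ and $h^{2,0}=h^{0,2}=0$. Since the Hodge to de Rham spectral sequence degenerates, $b_2=h^{1,1}$ and
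\begin{align*}
\sigma&=2h^{4,0}-2h^{3,1}+h^{2,2}+2\big(1-b_2-h^{2,1}+h^{1,2}\big),\\
b_4&=2h^{4,0}+2h^{3,1}+h^{2,2}.
\end{align*}
So the number of negative eigenvalues of the intersection form is
\begin{equation}\label{bminus}
b_4^-=\tfrac12(b_4-\sigma)=2h^{3,1}+\big(b_2+h^{2,1}-h^{1,2}-1\big).
\end{equation}

For $n=4$ the form $h$ is the Hermitian extension of the intersection form. Theorem \ref{HR} provides a subspace $U\subseteq F^3H^4(X_t)$ of dimension $h^{3,1}$ on which $h$ is negative definite. It is then also negative definite on $\overline U$. The product of two classes in $F^3$ is zero, so $U$ and $\overline U$ are $h$-orthogonal. Therefore $b_4^-\ge2h^{3,1}$, and the claim follows from \eqref{bminus}.
\end{proof}

\begin{thm}\label{main}
Let $X_t$ be a smoothing of a Moishezon fourfold with rational singularities. If $b_2(X_t)=0$ then $h^{2,1}(X_t)>h^{1,2}(X_t)$. In particular $X_t$ is not rationally 3-connected, and if it satisfies the $\ddb$-lemma then $b_2(X_t)>0$.
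\end{thm}

\begin{proof}
If $b_2=0$ then $h^{0,2}=0$ by Proposition \ref{limit}, so $H^2(\O_X)=0$ by Lemma \ref{edge}. Proposition \ref{index} now gives $h^{2,1}>h^{1,2}$. Hence $b_3\ge h^{2,1}>0$. Also Hodge symmetry fails, so the $\ddb$-lemma fails.
\end{proof}

The difference $h^{2,1}-h^{1,2}$ can only come from curves in the singular locus.

\begin{cor}\label{defect}
For any smoothing of $X$ we have
\[
h^{2,1}-h^{1,2}=\dim\Gr^W_4\Hl3-\dim\Gr^W_2\Hl3.
\]
If $X$ has isolated singularities then this is zero, and $b_2(X_t)>0$.
\end{cor}

\begin{proof}
By Lemma \ref{level}, $P_2$ is supported at points and $P_r=0$ for $r\ge3$. So apart from its weight 3 part, whose Hodge numbers are symmetric, $\Hl3$ is built from subquotients of $H^{-1}(X,P_1)$ and $H^{-1}(X,P_1)(1)$. The first has weight 4 and $F^3=0$ by \eqref{bounds}, so it has type $(2,2)$. The second then has type $(1,1)$. This gives the formula. Both groups vanish if $P_1$ is supported at points.
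\end{proof}

\begin{rmk}
Formula \eqref{bminus} holds for any $\ddb$-fourfold with $b_2=0$, however it is constructed, and gives $b_4^-=2h^{3,1}-1$. So if there is such a fourfold with trivial canonical bundle, its Weil-Petersson form $-h|_{H^{3,1}}$ cannot be positive definite.
\end{rmk}

\section{Fibre products}\label{example}
Here we show that $h^{2,1}>h^{1,2}$ does occur. We use ruled surfaces over elliptic curves, which escape the count in the Introduction because their self-intersection is zero. They lie in a fibre product of elliptic fibrations, analogous to Schoen's threefolds \cite{Sch}.

Let $J$ be the blow up of $\PP^3$ in the eight base points of a general net of quadrics. The net defines a flat elliptic fibration $\pi\colon J\to\PP^2$ with $K_J=\pi^*\O(-2)$. It is classical that there are 28 reducible fibres; see \cite[Section 6.3]{Do}. Each consists of a twisted cubic and the line $\ell_{ab}$ through two of the base points. In $J$ these lines are disjoint and have normal bundle $\O(-1)^{\oplus2}$. The class $e$ of a fibre is
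\begin{equation}\label{fibre}
e=[\ell_{12}]+[\ell_{34}]+[\ell_{56}]+[\ell_{78}]\ \in H_2(J).
\end{equation}
Contracting the lines gives a Moishezon threefold $J_0$ with 28 ordinary double points. It is flat over $\PP^2$, and its fibres are integral Gorenstein curves of genus one.

We smooth $J_0$ by Kodaira's method of twisting elliptic fibrations.

\begin{lem}\label{twist}
There is a smoothing $\J\to\Delta$ of $J_0$ with smooth total space, such that $J_0\to\PP^2$ extends to a flat map $\J\to\PP^2\times\Delta$.
\end{lem}

\begin{proof}
Locally on $\PP^2$ we can choose a section through smooth points of the fibres, and so put $J_0$ in Weierstrass form. Two choices differ by a translation. Since $\omega_{J_0/\PP^2}$ is the pullback of $\O(1)$, the coefficients glue to give a Weierstrass family
\[
y^2=x^3+g_4x+g_6,\qquad g_k\in H^0(\O_{\PP^2}(k)).
\]
Then $J_0$ is the twist of this family by a class $\eta\in H^1(\PP^2,\E_0)$, where $\E_0$ is the sheaf of holomorphic sections through smooth points of the fibres.

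Choose a sextic $g$ which does not vanish at the images of the 28 double points. Replacing $g_6$ by $g_6+tg$ gives a Weierstrass family over $\PP^2\times\Delta$, with a sheaf of sections $\E$. For $\Delta$ small its total space is smooth, and so are its slices for $t\neq0$. It remains to extend $\eta$.

The smooth points of each fibre form a connected commutative Lie group. The fibrewise exponential map from the total space of $\O(-1)$ onto this family of groups is a local biholomorphism. So we have an exact sequence
\[
0\to\Lambda\to\O(-1)\to\E\to0,
\]
in which $\Lambda$ is the sheaf of sections of an \'etale space over $\PP^2\times\Delta$. The corresponding sequence for $\E_0$ has kernel $\Lambda|_{\PP^2\times\{0\}}$. As $\O(-1)$ has no cohomology on $\PP^2$ or on $\PP^2\times\Delta$, the restriction map $H^1(\E)\to H^1(\E_0)$ is identified with
\[
H^2(\PP^2\times\Delta,\Lambda)\to H^2\big(\PP^2\times\{0\},\Lambda\big).
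\]
The cohomology of a compact subset is the direct limit of that of its neighbourhoods. So $\eta$ extends after we shrink $\Delta$. Twisting the Weierstrass family by the extension gives $\J$.
\end{proof}

Let $\phi\colon\PP^2\to\PP^2$ be a finite map given by quadrics, followed by a general automorphism. Put $J'=\phi^*J$ and
\[
Y=J\times_{\PP^2}J',\qquad\X=\J\times_{\PP^2\times\Delta}\phi^*\J.
\]
By Kleiman's transversality theorem $J'$ and $Y$ are smooth. The relative canonical bundles of the two factors come from $\O(1)$ and $\O(2)$, so $K_Y$ is trivial. The direct images of $\O_Y$ on $\PP^2$ are $\O$, $\O(-1)\oplus\O(-2)$ and $\O(-3)$, so $H^j(\O_Y)=0$ for $0<j<4$.

As the automorphism is general, the 28 lines in $J$ pull back to 112 disjoint curves in $J'$. Moreover, wherever one factor contains one of these 140 curves, the fibre of the other factor is smooth. So their preimages in $Y$ are disjoint surfaces
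\[
E_i=C_i\times Z_i,\qquad i=1,\ldots,140,
\]
with $C_i\cong\PP^1$ and $Z_i$ elliptic. The central fibre $X$ of $\X$ is obtained from $Y$ by contracting each $E_i$ to $Z_i$. Near $Z_i$ the space $\X$ is smooth over a neighbourhood of a double point in $\J$. Therefore $X$ has rational singularities and $\X$ is a smoothing. The calculation made for $Y$ also shows that $K_{X_t}$ is trivial and that $H^j(\O_{X_t})=0$ for $0<j<4$.

\begin{prop}\label{odd}
The Calabi-Yau fourfold $X_t$ has $h^{2,1}=h^{1,2}+1$. In particular $b_3(X_t)$ is odd.
\end{prop}

\begin{proof}
Near $Z_i$ the nearby cycles are pulled back from those of a threefold double point. So the only graded pieces of $M$ are
\[
\Gr^W_3M=\bigoplus_i\Q_{Z_i}(-1)[1],\quad\ \Gr^W_4M=\IC_X,\quad\ \Gr^W_5M=\bigoplus_i\Q_{Z_i}(-2)[1].
\]
Since $Y\to X$ is small, $\IC_X$ is the direct image of $\Q_Y[4]$. The extensions of $\Q_{Z_i}[1]$ by $\IC_X$ form the one dimensional space $H^4_{E_i}(Y)$, generated by the class of $E_i$. Dually, the extensions in the other direction are generated by integration over $C_i$. The latter extension is nontrivial in $M$, because the Milnor fibre $S^3$ has no $H^2$, whereas $C_i$ does. By self-duality so is the former. Hence \eqref{E1} gives
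\[
\Gr^W_4\Hl3\cong\ker\big(\Q^{140}\to H^4(Y)\big),\qquad
\Gr^W_2\Hl3\cong\operatorname{coker}\big(H^2(Y)\to\Q^{140}\big),
\]
where the maps are given by the classes $[E_i]$ and $[C_i]$ respectively. By Corollary \ref{defect},
\begin{equation}\label{ranks}
h^{2,1}-h^{1,2}=\dim\big\langle[C_i]\big\rangle-\dim\big\langle[E_i]\big\rangle.
\end{equation}

Let $V\subseteq H_2(J,\Q)$ and $V'\subseteq H_2(J',\Q)$ be the spans of the contracted curves. By \eqref{fibre} and its pullback, they contain the fibre classes $e$ and $e'$. Write $q,q'$ for the projections from $Y$ to $J,J'$. Choose rational ample classes $\omega,\omega'$ on $J,J'$ with $\omega\cdot e=\omega'\cdot e'=1$, and pull them back to $Y$. The two spans in \eqref{ranks} are then the images of the maps on $V\oplus V'$ given by
\[
\alpha(v,v')=\omega'\cdot q^*v+\omega\cdot q'^*v',\qquad
\beta(v,v')=q^*v+q'^*v'.
\]
Pushing $\alpha(v,v')$ forward to $J$ and $J'$ returns $v$ and $v'$, so $\alpha$ is injective.

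On the other hand $\beta(e,-e')=0$, since $q^*e$ and $q'^*e'$ are both the class of a fibre of $Y\to\PP^2$. Conversely suppose that $\beta(v,v')=0$. Multiplying by $\omega'$ and pushing forward to $J$ gives $v=-(\omega'\cdot v')e$, and similarly $v'=-(\omega\cdot v)e'$. So $\ker\beta$ is spanned by $(e,-e')$, and \eqref{ranks} equals 1. Finally $h^{3,0}=h^{0,3}$ by Lemma \ref{edge}, so $b_3$ is odd.
\end{proof}

This example still has $b_2>0$, because the hyperplane class of $\PP^2$ survives. It leaves us with the one case that Theorem \ref{main} does not exclude.

\begin{quest}
Can a smoothing of a Moishezon fourfold with rational singularities have $b_2=0$, if we allow Hodge symmetry to fail in degree three?
\end{quest}

\appendix
\section{An asymptotic calculation}
We keep the notation of Section \ref{positivity}, with $n$ arbitrary, and write $t=e^{2\pi iz}$ and $y=\operatorname{Im}z$.

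\begin{lem}\label{gram}
There are bases of $F^{n-1}H^n(X_t)$ in which the matrix of $h$ converges as $y\to\infty$. The limit is the matrix of the orthogonal direct sum of $h_0$ on $I^{n,0}$ and the forms $\frac{2^r}{r!}h_r$ on $I^{n-1,r+1}$, $r\ge0$.
\end{lem}

\begin{proof}
Choose a basis $u_a\in I^{p_a,q_a}$ of $F^{n-1}\Hl n$ adapted to \eqref{split}, and put $r_a=p_a+q_a-n\ge0$. Extend it to a holomorphic frame $u_a(t)=u_a+O(t)$ of $F^{n-1}(t)$. By \eqref{orbit} the vectors
\[
v_a=y^{-r_a/2}e^{zN}u_a(t)
\]
form a basis of $F^{n-1}H^n(X_t)$. The $h$-adjoint of $e^{zN}$ is $e^{-\bar zN}$, and $|t|=e^{-2\pi y}$ decays faster than any power of $y$. Therefore
\[
h(v_a,v_b)=\sum_{k\ge0}\frac{2^k}{k!}\,y^{k-(r_a+r_b)/2}\,h\big((iN)^ku_a,u_b\big)+o(1).
\]

We have $N^ku_a\in W_{n+r_a-2k}$ and $u_b\in W_{n+r_b}$. So the terms with $2k>r_a+r_b$ vanish, while those with $2k<r_a+r_b$ tend to zero.

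The term with $2k=r_a+r_b$, if there is one, depends only on the classes of $N^ku_a$ and $\bar u_b$ in $\Gr^W$. These have types $(p_a-k,q_a-k)$ and $(q_b,p_b)$, so the term vanishes unless
\[
p_a+q_b=n+k=q_a+p_b.
\]
If $u_a\in I^{n,0}$ this forces $k=0$ and $u_b\in I^{n,0}$, and likewise with $a$ and $b$ exchanged. Otherwise $p_a=p_b=n-1$, and it forces $k=r_a=r_b$. In each case the term is $\frac{2^k}{k!}h_k(u_a,u_b)$.
\end{proof}

\end{document}
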